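\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Product measures and random $\beta$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-integer base $\beta>1$, the random $\beta$-transformation turns a sequence of coin tosses and a point $x$ into an expansion of $x$. Dajani and de Vries proved that its measure of maximal entropy $\nu_\beta$ is singular w.r.t.\ the product of a Bernoulli measure $m_p$ and Lebesgue measure. We prove that, for every $\beta$, it is singular w.r.t.\ every product measure. The same holds for all Gibbs measures on the digits if $\beta$ is transcendental or exceeds the golden ratio, but not if $\beta$ is the golden ratio. We also show that the law of the coin tosses under $\nu_\beta$ is $m_{1/2}$ if the orbit of $1$ avoids the interior of the switch regions, and that otherwise it is singular w.r.t.\ every $m_p$.
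\end{abstract}

\maketitle

\section{Introduction}

Fix a base $\beta>1$ which is not an integer, and put
$$b=\lfloor\beta\rfloor,\qquad N=b+1,\qquad M=\frac{b}{\beta-1},\qquad \eta=M-1,\qquad J=[0,M].$$
Then $\beta M=M+b$ and $\eta>0$. Moreover, $\eta<1$ if and only if $\beta>3/2$. We write $G=(1+\sqrt5)/2$. A sequence $\xi\in D=\{0,\ldots,b\}^{\N}$ is an {\it expansion} of the number $\pi(\xi)=\sum_{i\ge1}\xi_i\beta^{-i}\in J$. The {\it greedy} expansion is generated by the map $Tx=\beta x-\min\{b,\lfloor\beta x\rfloor\}$.

For a digit $k$ let $f_k(y)=(y+k)/\beta$, and for a word $u=u_1\ldots u_n$ let $f_u=f_{u_1}\circ\cdots\circ f_{u_n}$. In any sequence space, $[u]$ denotes the cylinder of $u$, and $uA=\{u\xi:\xi\in A\}$. Thus $\pi([u])=f_u(J)$. A point has two possible first digits precisely when it lies in one of the {\it switch regions}
$$S_k=f_k([0,\eta])=f_{k-1}([1,M]),\qquad k=1,\ldots,b.$$
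Let $S$ be their union, and let $E_0,\ldots,E_b$ be the components of $E=J\setminus S$, from left to right. Let $\sigma$ be the shift on $\Omega=\{0,1\}^{\N}$. The {\it random $\beta$-transformation} of Dajani and Kraaikamp [DK] acts on $\Omega\times J$ by
$$K_\beta(\omega,x)=\begin{cases}(\omega,\ \beta x-k)&\text{if }x\in E_k,\\ (\sigma\omega,\ \beta x-(k-1+\omega_1))&\text{if }x\in S_k.\end{cases}$$
The digits subtracted along the orbit of $(\omega,x)$ form an expansion $\varphi(\omega,x)$ of $x$.

We take the following facts from [DdV1], [DdV2]. Each expansion of $x$ equals $\varphi(\omega,x)$ for some $\omega$. Let $Z$ be the set of points which visit $\Omega\times S$ infinitely often, and let $D'=\varphi(Z)$. Then $\varphi^{-1}(D')=Z$, and $\varphi:Z\to D'$ is a bimeasurable bijection which conjugates $K_\beta$ to the shift. The uniform Bernoulli measure on $D$ corresponds in this way to the unique measure of maximal entropy $\nu_\beta$. Its second marginal is the Bernoulli convolution $\delta_\beta$. The {\it reflection} $(\omega,x)\mapsto((1-\omega_i)_i,M-x)$ replaces each digit $k$ by $b-k$, and therefore preserves $\nu_\beta$.

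Let $\lambda$ be normalized Lebesgue measure on $J$. For $0<p<1$, let $m_p$ be the Bernoulli measure on $\Omega$ with $m_p[1]=p$. The main theorem of [DdV2] reads as follows.

\begin{Theorem}[Dajani and de Vries]\label{old}
For every $p\in(0,1)$ one has $\nu_\beta\perp m_p\otimes\lambda$.
\end{Theorem}

Its proof compares $\nu_\beta$ with an ergodic invariant measure equivalent to $m_p\otimes\lambda$. That measure is by now well understood. Its density was computed by Kempton [K1] and Suzuki [S], see also [KM], and Tierce [T] showed that its natural extension is Bernoulli. Further invariant measures were constructed for certain algebraic bases in [DP].

Less is known about $\nu_\beta$ in the coordinates $(\omega,x)$. Its first marginal is $m_{1/2}$ when the greedy expansion of $1$ is finite with positive digits [DdV1, Theorem 8], but not when $1=\beta^{-1}+\beta^{-3}$ [DdV2, Section 3]. For $\beta<2$ and $\delta_\beta$ absolutely continuous, Kempton [K2] expressed the conditional measures of $\nu_\beta$ given $x$ through the density of $\delta_\beta$. He also pointed out that the behaviour on the first coordinate was unknown in general.

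Our main purpose is to free both factors in Theorem \ref{old} from all hypotheses. We show that
$$\nu_\beta\perp m\otimes\mu\quad\text{for all probability measures $m$ on $\Omega$ and $\mu$ on $J$,}$$
whatever the base. No invariance or absolute continuity is assumed, so $m$ and $\mu$ may be the marginals of $\nu_\beta$ itself.

We work with an arbitrary Gibbs measure on the digits. In Section 2 we show that if it is not singular w.r.t.\ some product measure, then it has an exact product structure near the endpoints of $J$, up to a continuous density. In Section 3 we show that such a structure cannot exist on all of $J$. Section 4 contains the main theorem, and an example showing that it does not extend to all Gibbs measures when $\beta=G$. In Section 5 we determine all bases for which the first marginal of $\nu_\beta$ is Bernoulli. For every other base, the singularity in Theorem \ref{old} is already visible in the coin tosses.

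\section{The limit measures $\nu^-$ and $\nu^+$}

By a {\it Gibbs measure} we mean a shift-invariant probability measure $\rho$ on $D$ for which there is a strictly positive H\"older continuous function $g$ such that
$$\rho(kA)=\int_A g(k\xi)\,d\rho(\xi)$$
for all digits $k$ and Borel sets $A$. These are the equilibrium states of H\"older potentials, and they are ergodic [W]. Examples are the Bernoulli measures with positive weights and the stationary Markov measures with positive transition probabilities.

Fix a Gibbs measure $\rho$. For a word $u$ of length $n$, put $g_u(\xi)=\prod_{i=1}^n g(u_i\ldots u_n\xi)$, so that $\rho(uA)=\int_Ag_u\,d\rho$. There are constants $C$ and $\theta<1$, independent of $u$, such that
\begin{equation}\label{dist}
|\log g_u(\xi)-\log g_u(\xi')|\le C\theta^r\quad\text{if $\xi,\xi'$ share their first $r\ge0$ digits.}
\end{equation}
Hence $\rho[u]/g_u(\xi)$ and $\rho[uv]/(\rho[u]\rho[v])$ lie between $e^{-C}$ and $e^C$.

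For large $r$ we have $\pi([10^r])\subset S$, so $\rho(D')=1$ by ergodicity. Let $\nu=\nu_\rho$ be the corresponding measure on $Z$. Functions on $D$ are regarded as functions on $\Omega\times J$ through $\varphi$. The second marginal of $\nu$ has full support. By the next lemma it has no atoms.

\begin{Lemma}\label{sum}
For every $y\in J$, the sum of $\rho[u]$ over all words $u$ with $y\in f_u(J)$ is finite.
\end{Lemma}

\pf Let $a_n$ be the contribution of the words of length $n$. Choose $r$ such that $f_{0^r}(J)$ and $f_{b^r}(J)$ are disjoint. For each $u$, one of the intervals $f_{u0^r}(J)$, $f_{ub^r}(J)$ misses $y$. Hence $a_{n+r}\le(1-c)a_n$, where $c=e^{-C}\min\{\rho[0^r],\rho[b^r]\}$. \epf

Call a word $u$ {\it clean} if $f_w((0,1))\cap\partial S=\varnothing$ for each nonempty suffix $w$ of $u$. Each of these intervals then lies in $E$ or in $S$. So there is a word $c$ of coin tosses such that the map
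$$\Psi_u(\omega,y)=(c\omega,f_u(y))$$
satisfies $\varphi(\Psi_u(\omega,y))=u\varphi(\omega,y)$ on $\Omega\times(0,1)$. Consequently,
\begin{equation}\label{branch}
\nu(\Psi_uA)=\int_Ag_u\,d\nu\qquad\text{for }A\subset\Omega\times(0,1).
\end{equation}
Clean words are found by the usual summability argument for avoiding the discontinuities of an expanding map.

\begin{Lemma}\label{clean}
For $\rho$-a.e.\ $\xi$ and every $r$, some prefix of $\xi$ is clean and ends in $0^r$.
\end{Lemma}

\pf It suffices to consider large $r$. Let $W_r$ be the set of nonempty words $w$ for which $f_w((0,\beta^{-r}))$ meets $\partial S$. These sets decrease to the empty set, so $\varepsilon_r=\sum_{w\in W_r}\rho[w]\to0$ by Lemma \ref{sum}. A word $v0^r$ is clean if no suffix of $v$ lies in $W_r$.

Extend $\rho$ to an ergodic measure on two-sided sequences. Consider the event that $\xi_1\ldots\xi_r=0^r$ and that $\xi_{-i}\ldots\xi_0\notin W_r$ for all $i\ge0$. Its probability is at least $\rho[0^r](1-e^C\varepsilon_r)$, which is positive for large $r$. Hence almost every forward orbit visits it. \epf

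By (\ref{dist}), the limits
$$h^-(\xi)=\lim_{r\to\infty}\frac{g_{0^r}(\xi)}{g(0^\infty)^r},\qquad h^+(\xi)=\lim_{r\to\infty}\frac{g_{b^r}(\xi)}{g(b^\infty)^r}$$
are positive continuous functions on $D$, and
\begin{equation}\label{unif}
\lim_{r\to\infty}\frac{g_{v0^r}(\xi)}{g_{v0^r}(0^\infty)}=h^-(\xi)\quad\text{uniformly in $v$ and $\xi$.}
\end{equation}
Put $\nu^\pm=h^\pm\nu$. Given a probability measure $m$ on $\Omega$, we say that a measure on $\Omega\times J$ has {\it coin law $m$ on an interval $I$} if its restriction to $\Omega\times I$ is of the form $m\otimes\mu$.

\begin{Proposition}\label{local}
Suppose that $\nu$ and $m\otimes\mu$ are not mutually singular. Then $\nu^-$ has a coin law $m^-$ on $(0,1)$, and $\nu^+$ has a coin law $m^+$ on $(\eta,M)$. If $m=m_p$, then $m^-=m_p$.
\end{Proposition}

\pf Write $Q=m\otimes\mu=q\nu+Q_s$, where $Q_s\perp\nu$ and $q$ is a function on $D$. By assumption, $\rho\{q>0\}>0$. Since $\varphi$ is injective on $Z$ and maps the complement of $Z$ into the complement of $D'$, we have $Q_s\circ\varphi^{-1}\perp\rho$. Put $C_n=\varphi^{-1}[\xi_1\ldots\xi_n]$. The martingale differentiation theorem gives, for $\rho$-a.e.\ $\xi$,
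$$|Q-q(\xi)\nu|(C_n)\le\int_{C_n}|q-q(\xi)|\,d\nu+Q_s(C_n)=o(\nu(C_n)).$$
Choose such a $\xi$ for which $q(\xi)>0$ and Lemma \ref{clean} holds. Let $u=u(r)$ be a clean prefix of $\xi$ ending in $0^r$. The image of $\Psi_u$ lies in $\varphi^{-1}[u]$, and $\rho[u]\le e^Cg_u(0^\infty)$. Therefore (\ref{branch}) and (\ref{unif}) yield
$$\frac{Q\circ\Psi_u}{q(\xi)\,g_u(0^\infty)}\longrightarrow\nu^-|_{\Omega\times(0,1)}\qquad(r\to\infty)$$
in total variation. Each $Q\circ\Psi_u=m(c\,\cdot)\otimes(\mu\circ f_u)$ is a product measure. The marginals also converge in total variation, so the limit is a product measure. If $m=m_p$, then each $m(c\,\cdot)$ is a multiple of $m_p$, and hence $m^-=m_p$. The assertion about $\nu^+$ follows by reflection. \epf

\noindent{\bf Remark 1.} In the situation of Proposition \ref{local} we can describe $\nu^-$ on all of $J$. Since $h^-(0\xi)g(0\xi)=g(0^\infty)h^-(\xi)$, prefixing the digit $0$ multiplies $\nu^-$ by a constant. For $i\ge1$ and $y\in(\beta^{i-1},\beta^i)\cap J$, the points $y/\beta,\ldots,y/\beta^i$ lie in $S_1$. So on this interval, prefixing the digits $0^i$ is the map $(\omega,y)\mapsto(0^i\omega,y/\beta^i)$. Hence $\nu^-$ has coin law $m^-(0^i\,\cdot)/m^-[0^i]$ there. In particular, {\it $\nu^-$ is a product measure as soon as $m^-(0\,\cdot)$ is a multiple of $m^-$.} By reflection, $\nu^+$ has a coin law on each component of $J\setminus\{M-\beta^i:i\ge0\}$.

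\begin{Lemma}\label{compare}
Let $h$ and $H$ be positive continuous functions on $D$. Suppose that $h\nu$ and $Hh\nu$ have coin laws $m$ and $m'$ on an open interval $I$. Then, for a dense set of $y\in I$,
\begin{equation}\label{ratio}
\frac{dm'}{dm}=\frac{H(\varphi(\cdot,y))}{\int H(\varphi(\omega,y))\,dm(\omega)}.
\end{equation}
If the closure of $I$ contains a point with a unique expansion, then $m'=m$.
\end{Lemma}

\pf Disintegration over the second coordinate gives (\ref{ratio}) for almost every $y\in I$. If $y$ tends to a point with a unique expansion, then by compactness all expansions of $y$ tend to that expansion. The right-hand side of (\ref{ratio}) then tends to $1$ uniformly. \epf

\section{Translations and their jumps}

The object of this section is the following result.

\begin{Proposition}\label{noproduct}
If $h$ is a positive continuous function on $D$, then $h\nu$ is not a product measure.
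\end{Proposition}

Throughout the section we suppose, on the contrary, that $h\nu=m\otimes\mu$ with $m(\Omega)=1$. Then $\mu$ has full support and no atoms.

\begin{Lemma}\label{jacobian}
We have $m=m_p$ for some $p\in(0,1)$. For each digit $k$, the measure $\mu\circ f_k$ has density $\Gamma_k=\gamma_k/w_k$ w.r.t.\ $\mu$, where $\gamma_k$ is positive and continuous on $(0,M)$ and
$$w_k(y)=\begin{cases}p&\text{if }k>0\text{ and }y<\eta,\\ 1-p&\text{if }k<b\text{ and }y>1,\\ 1&\text{otherwise.}\end{cases}$$
\end{Lemma}

\pf Let $H_k(\xi)=g(k\xi)h(k\xi)/h(\xi)$. The pull-back of $h\nu$ under prefixing the digit $k$ is $H_kh\nu$. On $\Omega\times(0,\eta)$, prefixing the digit $1$ is the map $(\omega,y)\mapsto(1\omega,f_1(y))$. Thus $p=m[1]$ is positive, and $H_1h\nu$ has coin law $m(1\,\cdot)/p$ on $(0,\eta)$. Since $0$ has a unique expansion, Lemma \ref{compare} gives $m(1\,\cdot)=pm$. The digit $0$ and the interval $(1,M)$ give in the same way $p<1$ and $m(0\,\cdot)=(1-p)m$. Hence $m=m_p$.

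It follows that $H_k\,(m_p\otimes\mu)=m_p\otimes(w_k\cdot\mu\circ f_k)$. So there are a set $Y$ of full $\mu$-measure and a function $\gamma_k$ on $Y$ such that $w_k\cdot\mu\circ f_k=\gamma_k\mu$ and, for each $y\in Y$,
$$\gamma_k(y)=H_k(\varphi(\omega,y))\quad\text{for $m_p$-a.e.\ }\omega.$$
If $y\in f_u(J)$, then the set of $\omega$ with $\varphi(\omega,y)\in[u]$ contains a cylinder. Therefore $\gamma_k(Y\cap f_u(J))\subset H_k([u])$. The open intervals $f_0((0,M)),\ldots,f_b((0,M))$ cover $(0,M)$, so each point of $(0,M)$ is interior to $f_u(J)$ for words $u$ of every length. Since $Y$ is dense and $H_k$ is positive and continuous on $D$, the function $\gamma_k$ extends to a positive continuous function on $(0,M)$. \epf

Call a function $R$ on an open interval {\it regular} if it is continuous outside a finite set and has finite positive one-sided limits at every point. Its {\it jump} at $y$ is $\log R(y^+)-\log R(y^-)$. Regular functions which agree on a dense set have the same jumps. Put $\alpha_0=-\log(1-p)>0$ and $\alpha_1=-\log p>0$. The jump of $\Gamma_k$ at $y$ is
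\begin{equation}\label{jk}
\alpha_0\ind\{y=1,\ k<b\}-\alpha_1\ind\{y=\eta,\ k>0\}.
\end{equation}
As in the density formulas of [K1] and [S], jumps are carried along the orbits of $1$ and $\eta$. We shall see that the jumps (\ref{jk}) are incompatible with the fact that translations commute.

Call $s\in[0,M)$ {\it admissible} if $d\mu(y)=R_s(y)\,d\mu(y-s)$ on $(s,M)$ for some regular function $R_s$. Let $\kappa_s(y)$ be the jump of $R_s$ at $y$. Clearly $\kappa_0=0$. Write $s_i=T^i1$, and let $e_i=\beta s_{i-1}-s_i$ be the greedy digits of $1$.

\begin{Lemma}\label{orbit}
Each $s_n$ is admissible. For $y\in(s_n,M)$ put $y_n=y$ and $y_{i-1}=f_{e_i}(y_i)$. Then $y_i-s_i=\beta^{i-n}(y-s_n)$, and
\begin{equation}\label{jumps}
\kappa_{s_n}(y)=\sum_{i=1}^n\Big(\alpha_0\ind\{y_i-s_i=1\}+\alpha_1\ind\{y_i=\eta,\,e_i>0\}-\alpha_0\ind\{y_i=1,\,e_i<b\}\Big).
\end{equation}
\end{Lemma}

\pf Since $f_0(y)=f_1(y-1)$, we may take $R_1(y)=\Gamma_1(y-1)/\Gamma_0(y)$ on $(1,M)$. There $w_1(y-1)$ and $w_0(y)$ are constant, so $\kappa_1=0$. This is the case $n=0$. Since $f_{e_n}(y)-s_{n-1}=f_0(y-s_n)$, we may take inductively
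$$R_{s_n}(y)=R_{s_{n-1}}(f_{e_n}(y))\,\frac{\Gamma_0(y-s_n)}{\Gamma_{e_n}(y)}.$$
Now apply (\ref{jk}). \epf

\begin{Lemma}\label{square}
Let $s\in(0,b/\beta)$ be admissible, and suppose that $s\ne(b-\eta)/\beta$. Then $\kappa_s(N/\beta)<\kappa_s(b/\beta)$.
\end{Lemma}

\pf The intervals $f_k((0,M))$, $1\le k\le b$, cover $(1/\beta,M)$, and $f_k-1/\beta=f_{k-1}$. So $1/\beta$ is admissible, with $R_{1/\beta}\circ f_k=\Gamma_k/\Gamma_{k-1}$. By (\ref{jk}), the function $\kappa_{1/\beta}$ is negative at $f_b(1)=N/\beta$ and at $f_1(\eta)=M/\beta$, and it vanishes elsewhere.

On $(s+1/\beta,M)$, both $R_s(y)R_{1/\beta}(y-s)$ and $R_{1/\beta}(y)R_s(y-1/\beta)$ are densities of $d\mu(y)$ w.r.t.\ $d\mu(y-s-1/\beta)$. Comparing their jumps at $y=N/\beta$, we get
$$\kappa_s(N/\beta)-\kappa_s(b/\beta)=\kappa_{1/\beta}(N/\beta)-\kappa_{1/\beta}(N/\beta-s).$$
By assumption, $N/\beta-s$ is neither $N/\beta$ nor $M/\beta$. Hence the right-hand side is negative. \epf

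\noindent{\bf Proof of Proposition \ref{noproduct}.} We examine the first two visits of the orbit of $1$ to $[0,b/\beta)$. They exist because $T$ multiplies the distance to $M$ by $\beta$ on $[b/\beta,M]$.

{\it The first visit.} Let $n\ge1$ be least with $s_n<b/\beta$. Then $e_1=\cdots=e_n=b$, so (\ref{jumps}) has no negative terms. If $s_n=0$, then (\ref{jumps}) gives $\kappa_0(1)\ge\alpha_0$, which is absurd. Thus $s_n>0$, and in particular $\beta\ne G$.

Take $y=b/\beta$ in (\ref{jumps}). Then $y_i-s_i<1$ for all $i$. Note that $\eta-b/\beta=M/\beta-1$. If $\beta>G$, then $M<\beta$ and so $y_i\ge b/\beta>\eta$. If $\beta<G$, then $n=1$ and $y_1=1/\beta<\eta$. In both cases $\kappa_{s_n}(b/\beta)=0\le\kappa_{s_n}(N/\beta)$. Lemma \ref{square} now forces
$$s_n=(b-\eta)/\beta.$$
Hence $\eta<1$; for $b=1$ this follows from $s_n>0$. Therefore $e_{n+1}=b-1$ and $s_{n+1}=1-\eta$. Since $M-s_n=\beta^n\eta$, we also obtain
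\begin{equation}\label{special}
\beta^{n+1}\eta=1+2\eta.
\end{equation}

We claim that $\beta>\sqrt3$ and $s_n>\eta$. By (\ref{special}), the second inequality is equivalent to $1+2\eta<\beta$. If $b\ge2$, then (\ref{special}) gives $\eta<1/2$, and the claim follows. If $b=1$, then $1+2\eta<\beta$ is equivalent to $\beta>\sqrt3$, and (\ref{special}) reads
$$\beta^{n+1}(2-\beta)=3-\beta.$$
For $\beta<G$ we have $n=1$, and the left-hand side is at most $32/27<3-G$. For $G<\beta\le\sqrt3$ we have $n\ge2$, and the left-hand side is at least $\beta^3(2-\beta)\ge6\sqrt3-9>3-G$. Both cases are impossible, which proves the claim.

{\it The second visit.} Let $l>n$ be least with $s_l<b/\beta$. Then $M-s_l=2\eta\beta^{l-n-1}$. Since $\beta>\sqrt3$ and $\beta\ne2$, no integer power of $\beta$ equals $2$. Hence $s_l\ne s_n$.

Among $e_1,\ldots,e_l$, only $e_{n+1}$ differs from $b$. So the sum (\ref{jumps}) for $\kappa_{s_l}(y)$ has a negative term only if $y_{n+1}=1$, and here $y_{n+1}=f_b^{\,l-n-1}(y)$. If $s_l=0$, then $l>n+1$. The choice $y=1$ then gives $y_{n+1}>1$ and $\kappa_0(1)\ge\alpha_0$. Thus $s_l>0$.

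For $y=N/\beta$ we have $y_{n+1}>1$, so $\kappa_{s_l}(N/\beta)\ge0$. For $y=b/\beta$ there are no positive terms. Indeed, $y_i-s_i<1$ for all $i$, while $y_i\ge b/\beta>\eta$ for $i>n$, and $y_i>s_i\ge s_n>\eta$ for $i\le n$. Hence $\kappa_{s_l}(b/\beta)\le0$. This contradicts Lemma \ref{square}. \epf

\section{Main Theorem}

We now combine Propositions \ref{local} and \ref{noproduct}. For small bases we also need a theorem of Erd\H{o}s, Jo\'o and Komornik [EJK]: if $\beta<G$, then each point of $(0,M)$ has $2^{\aleph_0}$ expansions.

\begin{Theorem}\label{gibbs}
Let $\rho$ be a Gibbs measure, and let $m$ and $\mu$ be probability measures on $\Omega$ and $J$. Each of the following conditions implies that $\nu_\rho\perp m\otimes\mu$.
\begin{itemize}
\item[(i)] $\rho$ is a Bernoulli measure.
\item[(ii)] $m=m_p$ for some $p\in(0,1)$.
\item[(iii)] $\beta>G$.
\item[(iv)] $\beta$ is neither an algebraic integer nor $3/2$.
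\end{itemize}
\end{Theorem}

\pf Suppose that the two measures are not mutually singular, and let $m^\pm$ be as in Proposition \ref{local}.

(i) Here $\nu^-=\nu^+=\nu$. If $\eta<1$, the intervals $(0,1)$ and $(\eta,M)$ overlap. Then $m^-=m^+$ and $\nu$ is a product measure, contrary to Proposition \ref{noproduct}.

Let $\eta\ge1$, so that $b=1$ and $\beta<G$. Let $q_0,q_1$ be the weights of $\rho$, and let $\delta=\rho\circ\pi^{-1}$. After a reflection we may assume that $q_0\le q_1$. For $0<t<\beta-1$, the interval $I=f_1((0,t))$ lies in $S\cap(0,1)$. The sets $[0]\times I$ and $[1]\times I$ have $\nu$-measures $q_0\delta(1,1+t)$ and $q_1\delta(0,t)$. Since $\nu$ has a coin law on $(0,1)$,
\begin{equation}\label{constant}
\delta(1,1+t)/\delta(0,t)\quad\text{is constant for }0<t<\beta-1.
\end{equation}

For $t\le1$ we have $\delta(0,t/\beta)=q_0\delta(0,t)$. So if $\beta^{-j-1}<t\le\beta^{-j}$ with $j\ge0$, then $\delta(0,t)\le q_0^j$. Every interval of length $t$ in $J$ contains some $f_u(J)$ with $u$ of length $j+j_0$, where $j_0$ depends only on $\beta$. The measure of such an interval is therefore at least $c\,\delta(0,t)$, where $c=q_0^{j_0}$.

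By [EJK], infinitely many expansions of $1$ do not end in $1^\infty$. Given $r$, we can thus find $r$ distinct words $u$ of a common length $n$ with $1=f_u(y_u)$ and $0\le y_u<M$. For small $t$,
$$\delta(1,1+\beta^{-n}t)\ge\sum_u\rho[u]\,\delta(y_u,y_u+t)\ge rc\,q_0^n\,\delta(0,t)=rc\,\delta(0,\beta^{-n}t).$$
Since $r$ is arbitrary, this contradicts (\ref{constant}).

(ii) We have $m^-=m_p$. By Remark 1, $\nu^-$ is a product measure, contrary to Proposition \ref{noproduct}.

(iii) The interval $(\eta,1)$ contains a point whose orbit stays in $E$, and which therefore has a unique expansion. For $b\ge2$, take the fixed point $1/(\beta-1)\in E_1$. For $b=1$, take $1/(\beta^2-1)\in E_0$, which $T$ interchanges with $\beta/(\beta^2-1)\in E_1$. Lemma \ref{compare} gives $m^-=m^+$.

Let $\chi:J\to[0,1]$ be continuous, equal to $1$ on $[0,\eta]$ and to $0$ on $[1,M]$. Then $h=(\chi\circ\pi)h^-+(1-\chi\circ\pi)h^+$ is positive and continuous on $D$, and $h\nu$ has coin law $m^-$ on all of $J$. This contradicts Proposition \ref{noproduct}.

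(iv) By (iii) we may assume that $b=1$. The relation $1=M-\beta^i$ means that $(\beta^i+1)(\beta-1)=1$, which is excluded for all $i\ge0$. By Remark 1, $\nu^+$ has a coin law $m'$ on a neighbourhood of $1$.

A relation $1\in f_u(\partial S)$ means that $\beta P(\beta)=1$ or $\beta(\beta-1)P(\beta)=1$ for a monic integer polynomial $P$, which is excluded too. Hence $\varphi(\omega,y)\to\varphi(\omega,1)$ as $y\to1$, uniformly in $\omega$.

Apply (\ref{ratio}) with $H=h^-/h^+$ on either side of $1$, and let $y\to1$. We find that the coin laws of $\nu^-$ to the left and to the right of $1$ have the same density w.r.t.\ $m'$. By Remark 1, this says that $m^-(0\,\cdot)$ is a multiple of $m^-$. So $\nu^-$ is a product measure, again contrary to Proposition \ref{noproduct}. \epf

Taking the uniform Bernoulli measure in (i), we obtain the announced extension of Theorem \ref{old}.

\begin{Theorem}\label{main}
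For every non-integer $\beta>1$, the measure $\nu_\beta$ is singular w.r.t.\ every product of probability measures on $\Omega\times J$.
\end{Theorem}

\noindent{\bf Remark 2.} Let $\nu_{\beta,x}$ be the conditional law of $\omega$ given $x$. By Theorem \ref{main}, any fixed probability measure on $\Omega$ is singular w.r.t.\ $\nu_{\beta,x}$ for $\delta_\beta$-a.e.\ $x$. In particular, $\nu_{\beta,x}\perp\nu_{\beta,y}$ for $\delta_\beta\otimes\delta_\beta$-a.e.\ $(x,y)$.

\medskip
One might expect Theorem \ref{gibbs} to hold without any of the conditions (i)--(iv). This is false, even for Markov measures.

\medskip
\noindent{\bf Example 1.} Let $\beta=G$, so that $J=[0,G]$ and $S=[1/G,1]$. Let $\rho$ be the stationary Markov measure under which a digit is repeated with probability $G^{-1}$ and changed with probability $G^{-2}$. For the coin tosses, consider the chain in which a symbol is repeated with probability $G^{-2}$ and changed with probability $G^{-1}$. Let $P_i$ be the law of the tosses following the symbol $i$. The measures $P_0$ and $P_1$ are equivalent. We claim that {\it $\nu_\rho$ is equivalent to $P_0\otimes\lambda$.}

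Define
\begin{align*}
\Lambda_0&=P_1\otimes\lambda|_{(0,1)}+G^{-1}P_0\otimes\lambda|_{(1,G)},\\
\Lambda_1&=G^{-1}P_1\otimes\lambda|_{(0,1/G)}+P_0\otimes\lambda|_{(1/G,G)}.
\end{align*}
These measures are reflections of each other. The restrictions of $\Lambda_0$ to $\Omega\times E_0$, $[0]\times S$, $[1]\times S$ and $\Omega\times E_1$ are mapped by $K_\beta$ to
\begin{gather*}
G^{-1}P_1\otimes\lambda|_{(0,1)},\qquad G^{-2}P_0\otimes\lambda|_{(1,G)},\\
G^{-3}P_1\otimes\lambda|_{(0,1/G)},\qquad G^{-2}P_0\otimes\lambda|_{(1/G,G)},
\end{gather*}
respectively. So the part of $\Lambda_0$ with first digit $0$ is mapped to $G^{-1}\Lambda_0$, and the part with first digit $1$ is mapped to $G^{-2}\Lambda_1$. The reflected statement holds for $\Lambda_1$. By induction on the length of cylinders, $(\Lambda_0+\Lambda_1)\circ\varphi^{-1}$ is a multiple of $\rho$. Hence $\nu_\rho$ is a multiple of $\Lambda_0+\Lambda_1$, which proves the claim.

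\section{The orbit of $1$, and the first marginal of $\nu_\beta$}

If the orbit of $1$ under $T$ meets $S$, let $n\ge0$ be the time of its first visit, and write
$$T^n1=f_k(\tau)\in S_k,\qquad 0\le\tau\le\eta.$$
Otherwise put $n=\infty$. Let $\mathcal M$ be the set of bases for which $n=\infty$ or $\tau\in\{0,\eta\}$. Baker and Dajani [BD] showed that $\mathcal M\cap(1,2)$ consists of the bases for which the greedy and lazy first return maps to $S$ are generalized L\"uroth transformations. They also observed that this set has Lebesgue measure zero and Hausdorff dimension one.

Let $F(t)=\delta_\beta([0,t])$. This function is continuous, and $F(M-t)=1-F(t)$. Call $y$ {\it branching} if $y=f_u(y')$ for a possibly empty word $u$ and an interior point $y'$ of $S$. If $\beta\notin\mathcal M$, then $1$ and its reflection $\eta$ are branching. The next lemma combines addition with carries and the classical proof of the Brunn--Minkowski inequality on the line.

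\begin{Lemma}\label{super}
Let $s,t>0$ and $s+t\le N/\beta$. Then $F(s)+F(t)\le F(s+t)$. The inequality is strict if one of $s$, $t$, $s+t$ is branching.
\end{Lemma}

\pf For $y>0$ consider the compact set
$$X_y=\Big\{\sum_{i\ge1}\xi_iN^{-i}:\ \xi\in D,\ \pi(\xi)\le y\Big\}.$$
It has Lebesgue measure $F(y)$ and contains an interval $[0,\varepsilon]$. We first show that
\begin{equation}\label{sumset}
X_s+X_t\subset X_{s+t}\cup\{1\}.
\end{equation}
By truncation, it suffices to add two finite digit sequences. Add them termwise and carry in base $N$ from all positions $i\ge2$. A carry replaces $N$ units in position $i$ by one unit in position $i-1$. It preserves the value in base $N$, and it lowers the value in base $\beta$ because $N>\beta$. The final value in base $\beta$ is at most $s+t\le N/\beta$. So either the first entry is at most $b$, or the sequence is $N0^\infty$. This proves (\ref{sumset}).

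The sets $X_s$ and $\max X_s+X_t$ lie in $X_s+X_t$ and have one point in common. This gives the inequality. Suppose that equality holds. If $X_s$ had a gap, then adding $[0,\varepsilon]\subset X_t$ to the left endpoint of the gap would contribute further measure. Hence $X_s=[0,F(s)]$, and likewise $X_t=[0,F(t)]$. Then $X_{s+t}=[0,F(s+t)]$ up to a null set.

Now let $y=f_u(y')$ with $y'$ interior to $S_k$. Then
$$\pi(u\,k\,0^\infty)<y<\pi(u\,(k-1)\,b^\infty).$$
These two sequences represent the same number in base $N$. The set $X_y$ contains an interval immediately to the right of this number and misses an interval immediately to its left. So $X_y$ differs from $[0,F(y)]$ by a set of positive measure. \epf

\begin{Theorem}\label{marginal}
If $\beta\in\mathcal M$, then the first marginal of $\nu_\beta$ is $m_{1/2}$. If $\beta\notin\mathcal M$, then for $\nu_\beta$-a.e.\ $(\omega,x)$ the symbol $1$ has frequency $1/2$ in $\omega$, while the block $11$ has frequency
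$$\frac14-\frac{F(\eta)-F(\tau)-F(\eta-\tau)}{4\,(N^{n+1}-1)\,F(\eta)}<\frac14.$$
In this case the first marginal of $\nu_\beta$ is singular w.r.t.\ every $m_p$.
\end{Theorem}

\pf On any set on which the first digit is constant, $K_\beta$ multiplies $\nu_\beta$ by $N$. It maps $[1]\times S_k$ onto $\Omega\times[0,\eta]$, and $[0]\times S_k$ onto $\Omega\times[1,M]$. Hence
\begin{equation}\label{halves}
\nu_\beta([1]\times S_k)=\nu_\beta([0]\times S_k)=F(\eta)/N.
\end{equation}
Also, $TE_0=[0,1)$, $TE_b=(\eta,M]$, and $TE_k=(\eta,1)$ for $0<k<b$.

Let $\beta\in\mathcal M$. We use the fullness of the return branches, as in [BD]. Let $O$ consist of $0$, $M$ and the points $T^i1$, $M-T^i1$ with $0\le i\le n$. This set misses the interior of $S$, and $T(O\cap E)\subset O$. Let $I$ be an interval with endpoints in $O$. Up to finitely many points, $I$ is a union of whole switch regions and of intervals $I\cap E_k$, and each $T(I\cap E_k)$ again has endpoints in $O$. Almost every point enters $S$. By iteration, $I$ is therefore, up to a $\delta_\beta$-null set, a disjoint union of intervals which travel through $E$ until they are mapped onto some $S_k$.

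We show by induction on the length $r$ of a coin word $w$ that
$$\nu_\beta([w]\times I)=2^{-r}\delta_\beta(I)$$
for all such $I$. The case $r=0$ is trivial. The induction hypothesis for $[0,\eta]$ and $[1,M]$, together with (\ref{halves}), gives the formula with $S_k$ in place of $I$. Since $\omega$ is unchanged in $E$, the above decomposition then gives it for $I$. The choice $I=J$ proves the first assertion.

Now let $\beta\notin\mathcal M$. For $x\in J$ and $0\le t\le\eta$, define
\begin{align*}
U(x)&=\int_{\Omega\times[0,x]}(2\omega_1-1)\,d\nu_\beta,\\
\Delta(t)&=F(1+t)-F(1)-F(t)=F(\eta)-F(t)-F(\eta-t).
\end{align*}
By reflection, $U(M-x)=U(x)$, and in particular $U(\eta)=U(1)$. On each $E_k$, the increments of $U$ are those of $U\circ T/N$. On $S_k$ we have $U(f_k(t))-U(f_k(0))=-\Delta(t)/N$, which vanishes for $t=\eta$. Moving through $J$ from left to right, we find
$$U(x)=\frac{U(Tx)}N\quad(x\in E),\qquad U(f_k(t))=\frac{U(1)-\Delta(t)}N\quad(1\le k\le b).$$
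Along the orbit of $1$ this gives $U(1)=N^{-n-1}(U(1)-\Delta(\tau))$. Thus
\begin{equation}\label{U}
U(\eta)=U(1)=-\frac{\Delta(\tau)}{N^{n+1}-1}.
\end{equation}

Each visit to $\Omega\times S$ uses one coin toss. By Birkhoff's theorem, a block $w$ therefore occurs in $\omega$ with frequency $\nu_\beta([w]\times S)/\nu_\beta(\Omega\times S)$, almost surely. For $w=1$ this is $1/2$, by (\ref{halves}). For $w=11$ we have
$$\nu_\beta([11]\times S_k)=\frac{\nu_\beta([1]\times[0,\eta])}N=\frac{F(\eta)+U(\eta)}{2N}.$$
The stated frequency now follows from (\ref{halves}) and (\ref{U}).

It remains to show that $\Delta(\tau)>0$. If $\eta\le N/\beta$, apply Lemma \ref{super} to $\tau$ and $\eta-\tau$, whose sum is branching. If $\eta>N/\beta$, then $b=1$ and $\beta<\sqrt2$, so $n=0$ and $\tau=\beta-1$. In this case $1+\tau=\beta<N/\beta$, and we apply Lemma \ref{super} to $1$ and $\tau$.

Finally, under $m_p$ the two frequencies are $p$ and $p^2$. This yields the singularity. \epf

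\section{Open problems and final remarks}

1. Theorems \ref{main} and \ref{marginal}, and parts (i) and (ii) of Theorem \ref{gibbs}, hold in every base. The comparison of an arbitrary Gibbs measure with an arbitrary product measure is not settled here for $\beta=3/2$ or for the algebraic integers $\beta<G$. Is $G$ the only base in which some Gibbs measure fails to be singular w.r.t.\ some product measure?

\medskip
2. For $\nu_\beta$ itself, Lemma \ref{super} can replace Section 3 in the proof of Theorem \ref{main}. Indeed, if $\nu_\beta$ were a product measure, then by reflection its coin law would give mass $1/2$ to $[1]$. This would force $F(1+t)=F(1)+F(t)$ for all $t\in[0,\eta]$, which fails for small branching $t$.

\medskip
3. For $\beta\notin\mathcal M$, the limiting block frequencies of $\omega$ define a stationary process. By Theorem \ref{marginal}, its entropy is less than $\log2$. We do not know a formula for this entropy.

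\end{document}
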